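# Ground States of the Thomson Problem in a Disk: The Edge Energy and the Number of Border Charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two laws for the true global minima of $N$ Coulomb charges in the unit disk. First, the minimal energy is
$$E(N)=\tfrac{\pi}{4}N^2-1.56426\ldots N^{3/2}+k_bN^{4/3}+O(N^{13/10}),$$
where $k_b$ is a constant. This establishes the first three terms of the expansion recently proposed by Lavrov and Nikonov. Second, the number of border charges in every ground state satisfies $(\pi/16-o(1))N^{2/3}\le N_b\le 6N^{2/3}$. Both the spacing of these charges and the empty gap behind them have exact order $N^{-2/3}$. The first law uses the universal optimality of the triangular lattice. The second uses only classical potential theory.

## I. INTRODUCTION

Like charges held in a plane by a wall are a basic model of confined Wigner crystals. The Thomson problem in a disk [1,2] asks for the arrangement of $N$ such charges with the least Coulomb energy. Its continuum density diverges at the wall, so the edge behaves differently from the bulk.

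Most of what is known is numerical. Worley [3] and Mughal and Moore [4] found that the number $N_b$ of border charges grows like $N^{2/3}$. Amore and Zarate [5] turned this into a search method with fixed $N_b$. With that method, Lavrov and Nikonov reported improved candidate minima for $N=60,61,92,99$ [6] and then reached $N=10^5$ [7]. The local density approximation of Ref. [4] predicts the coefficient of $N^{3/2}$ in the energy. Reference [7] argues by scaling that the next term is $k_bN^{4/3}$, but its fits cannot separate the two terms reliably. These computations give upper bounds on the energy and do not identify the true minima.

On the rigorous side, Petrache and Serfaty [8] obtained the second term for Riesz gases with a bounded equilibrium density, which excludes the hard wall. Hardin, Reznikov, Saff and Volberg [9], extending work of Dahlberg [10], showed that a border charge is at distance at least $cN^{-2/3}$ from all others. This gives $N_b\le CN^{2/3}$. We know of no earlier proof of a matching lower bound, or of an expansion of $E(N)$ down to the edge term.

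In this paper we prove both, for all ground states. The main tool is a pointwise bound on the screened potential that holds up to the wall. It lets us move the edge layer of a ground state into a disk of another size at small cost.

## II. PROBLEM STATEMENT

Let $E(N)$ be the minimum of
$$H=\sum_{i<j}\frac1{r_{ij}},\qquad r_{ij}=|x_i-x_j|,$$
over $x_1,\dots,x_N$ in the closed unit disk. A *ground state* is a minimizer, and $N_b$ is the number of its charges on the rim.

Let $\triangle_\lambda$ be the triangular lattice of density $\lambda$. Let $\zeta_\triangle(s)$ be the analytic continuation of $\sum_{x\in\triangle_1\setminus\{0\}}|x|^{-s}$. The Madelung constant is $C_M=-\frac12\zeta_\triangle(1)=1.96051\ldots$ [11]. We use the following theorem, conjectured by Cohn and Kumar [12] and proved in the preprint [13]; its periodic form is stated in Ref. [14].

**Universal optimality.** For every periodic set $\Lambda\subset\mathbb R^2$ of density one and every $t>0$, the average over $x\in\Lambda$ of $\sum_{x'\in\Lambda\setminus\{x\}}e^{-|x-x'|^2/t^2}$ is at least its value for $\triangle_1$.

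In all proofs we dilate the disk to the disk $D_R$ of radius $R=N^{2/3}$, which divides energies by $R$. Points of space are $p=(x,z)$ with $x\in\mathbb R^2$, and $d(p)$ is the distance to the rim. Put
$$y=\frac{R^2-|x|^2}{2R},\qquad \rho=\frac{\mathbf 1_{D_R}}{2\pi\sqrt{2y}},\qquad \ell(p)=\big(1+\min\{d(p),R\}\big)^{1/4}.$$
The density $\rho$ has mass $N$, and $d/2\le y\le d$ in $D_R$. The function $\ell$ is $\frac14$-Lipschitz and will be the local spacing of the charges.

The density $(2\pi)^{-1}(a^2-|x|^2)^{-1/2}$ on $D_a$ has the classical potential $v_a$, equal to $\pi/2$ on $D_a$ [15]. Let $d_\pm$ be the largest and smallest distances from $p$ to $\partial D_a$. Off $D_a$,
$$\sin v_a=\frac{2a}{d_++d_-},\qquad |x|^2\sin^2v_a+z^2\tan^2v_a=a^2,\qquad |\nabla v_a|=\frac{\sin v_a}{\sqrt{d_+d_-}}.\tag{1}$$
Set $\phi_s=\sqrt R\,(\pi/2-v_{R-s})$ and $\phi=\phi_0$. The potential of $\rho$ is $U^\rho=\frac\pi2\sqrt R-\phi$. Equation (1) gives $|\nabla\phi|\le d^{-1/2}$ and, for $h>0$,
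$$\phi(x,h)\le\min\Big\{\sqrt h,\frac{h}{\sqrt{2y}}\Big\}\quad(x\in D_R),\qquad \phi(x,0)\le\sqrt{2h}\quad(|x|=R+h).\tag{2}$$
To see this, put $\psi=\phi/\sqrt R$. In the first case $h^2\cot^2\psi\ge\max\{R^2\sin^2\psi,2Ry\}$, and $\sin\psi\tan\psi\ge\psi^2$. In the second case $\sec\psi=1+h/R$.

Below, $c$ and $C$ are positive absolute constants, and $\asymp$ means equality up to such constants. Both $A\lesssim B$ and $A=\tilde O(B)$ mean $|A|\le C(\log R)^CB$. Unless stated otherwise, $N$ is large.

## III. METHOD

### A. Moving one charge

Fix a ground state with counting measure $\nu$. Let $U_i(p)=\sum_{j\ne i}|p-x_j|^{-1}$ and $\mu_i=U_i(x_i)$. The first lemma is an explicit version of the lifting argument of Ref. [9].

**Lemma 1.** *For $N\ge2$, $h>0$ and $g_h(r)=r^{-1}-(r^2+h^2)^{-1/2}$,*
$$U_i\ge\frac{2\mu_i}{\pi\sqrt R}\,U^\rho\ge\mu_i-\phi\quad\text{in }\mathbb R^3,\tag{3}$$
$$\sum_{j\ne i}g_h(r_{ij})\le\phi(x_i,h),\tag{4}$$
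$$r_{ij}\ge\tfrac12\max\{1,(2y(x_i))^{1/4}\}\ge\tfrac25\,\ell(x_i).\tag{5}$$

*Proof.* Moving $x_i$ cannot lower the energy, so $U_i\ge\mu_i$ on $D_R$. Averaging against $\rho$ gives $\mu_i\le\frac\pi2\sqrt R$. The maximum principle outside $D_R$ now gives (3). Evaluating (3) at $(x_i,h)$ gives (4). For (5), keep one term of (4), take $h=2r_{ij}$ and use (2). This yields $1-5^{-1/2}\le\min\{\sqrt2\,r_{ij}^{3/2},\,2r_{ij}^2/\sqrt{2y(x_i)}\}$. ∎

Any set with $r_{ij}\ge c\,\ell(x_i)$ has at most $Cs^{3/2}$ points in a disk of radius $s\ge1$. The mass of $\rho$ obeys the same bound for all $s>0$.

### B. Screening up to the wall

Spread each charge uniformly over the surface of the ball $B_i\subset\mathbb R^3$ with center $x_i$ and radius $\delta_i=\ell(x_i)/10$. By (5), the doubled open balls are disjoint. Let $\tilde U$ be the resulting potential, and let $u=\tilde U-U^\rho$.

**Lemma 2.** *We have $|u|\le C/\ell$ in $\mathbb R^3$. Moreover, $E(N)-E(N-1)\ge\frac\pi2N-C\sqrt N$.*

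*Proof.* Let $M=\max_i\mu_i$, $\alpha=2M/(\pi\sqrt R)$ and $w=\tilde U-\alpha U^\rho$. Since $(N-1)/(2R)\le M\le\frac\pi2\sqrt R$, we have $1/(2\pi)\le\alpha\le1$. By (3), $w\ge0$ outside the balls.

On the double of $B_i$ we have $\phi\le C/\ell(x_i)$, and $U_i$ is harmonic there. Harnack's inequality and (3) give $U_i\le\mu_i+C/\ell(x_i)$ on $B_i$. On $B_i$ the function $\tilde U=U_i+1/\delta_i$ is harmonic, with boundary values at least $M-\phi$. Hence $|w|\le C_0/\ell(x_i)$ on $B_i$.

To bound $w$ from above between the balls, we use the barrier
$$\Psi=AR^{-1/4}+As_0^{1/4}\int_{s_0}^{R/2}s^{-7/4}(\phi_s-\phi)\,ds,$$
where $A$ and $s_0$ are large constants. The integrand is nonnegative. We need three properties of $\Psi$.

(i) *$\Psi\ge cA/\ell(x_i)$ on $B_i$, with $c$ independent of $A$ and $s_0$.* Put $b=d(x_i)+s_0$. If $8b>R/2$, the first term of $\Psi$ suffices. Otherwise take $4b\le s\le8b$ and $(x,z)\in B_i$. Then $|x|\ge R-s/2$, so
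$$\phi_s(x,z)\ge\sqrt R\arccos\frac{R-s}{|x|}\ge\sqrt{s/2}.$$
Since $\phi\le C$ on $B_i$, this range of $s$ contributes at least $cA(s_0/b)^{1/4}\ge cA/\ell(x_i)$.

(ii) *$\Delta\Psi\le CAs_0^{-1/2}\rho$ as measures.* Indeed, $\Delta\phi\ge0$, and $\Delta\phi_s$ has planar density at most $C(d-s)^{-1/2}$ on $D_{R-s}$. For $d>s_0$,
$$\int_{s_0}^d s^{-7/4}(d-s)^{-1/2}ds\le Cs_0^{-3/4}d^{-1/2}.$$

(iii) *For fixed $A$ and $s_0$, $\Psi\le C/\ell$.* Homogeneity, Eq. (1) and $|p|\le(d_++d_-)/2$ give $|\partial_av_a|\le(d_+d_-)^{-1/2}$. Integrating in $a$ gives $\phi_s-\phi\le Cs(s+d)^{-1/2}$. Integrating in $s$ gives the claim.

Choose $A$ so that $\Psi\ge w$ on all balls. Then choose $s_0$ so that $\Delta\Psi\le4\pi\alpha\rho$. Outside the balls $\Delta w=4\pi\alpha\rho$, so $w-\Psi$ is subharmonic there. It is negative at infinity. Thus $w\le\Psi$, and $|w|\le C/\ell$ everywhere.

The mean of $w$ over the sphere $|p|=2R$ is $(1-\alpha)N/(2R)$. Hence $1-\alpha\le CR^{-3/4}=CN^{-1/2}$. Therefore $|u-w|\le CR^{-1/4}$, which proves the first claim. Removing a charge with $\mu_i=M$ gives $E(N)-E(N-1)\ge RM=\frac\pi2\alpha N$. ∎

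The next lemma bounds charge fluctuations by a weighted perimeter. For related estimates in the bulk of Coulomb and Riesz gases, see Ref. [16].

**Lemma 3.** *If $G\subset D_{2R}$ is bounded by $k$ piecewise smooth curves, then every ground state satisfies*
$$|\nu(G)-\rho(G)|\lesssim k+\int_{\partial G}\frac{ds}{\ell}.$$

*Proof.* Fix $x\in D_{2R}$ and write $\ell=\ell(x)$. We first show that
$$\int_{\mathbb R}|\nabla_xu(x,z)|\,dz\lesssim1/\ell.\tag{6}$$
For $|z|\ge R^2$, use $|\nabla u|\le CN/z^2$. For $\ell\le|z|\le R^2$, the function $u$ is harmonic within distance $|z|/2$ of $(x,z)$. Lemma 2 then gives $|\nabla u|\le C/(\ell|z|)$.

For $|z|\le\ell$, consider the ball of radius $3\ell$ about $(x,0)$. Let $\tau$ consist of the $O(1)$ shells that meet this ball, minus the part of $\rho$ inside it. The projection of $|\tau|$ to the plane has potential at most $C/\ell$. Hence the potential $U^\tau$ satisfies $|U^\tau|\le C/\ell$ and $\int|\nabla_xU^\tau|\,dz\le C/\ell$. The difference $u-U^\tau$ is harmonic and $O(1/\ell)$ in the ball, so its gradient is $O(\ell^{-2})$ for $|z|\le\ell$. This proves (6).

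Gauss's law for the cylinder $G\times\mathbb R$ now gives the lemma for the smeared charges. Undoing the smearing affects only balls that meet $\partial G$. The doubled balls are disjoint, so there are at most $k+C\int_{\partial G}ds/\ell$ of these. ∎

### C. Localizing the energy

For any finite $X\subset D_R$ with counting measure $\nu$, define
$$J(X)=\frac12\iint_{x\ne x'}\frac{d(\nu-\rho)(x)\,d(\nu-\rho)(x')}{|x-x'|}.$$
We use the planar form of the Fefferman–de la Llave decomposition [17]:
$$\frac1{|x-x'|}=\frac38\int_0^\infty|B(x,t)\cap B(x',t)|\,\frac{dt}{t^4}.$$
Here $B(x,t)$ is a planar disk and $|\cdot|$ is area. For $B=B(\xi,t)$ write $n=\nu(B)$ and $m=\rho(B)$. Then
$$J(X)=\int_{\mathbb R^2}d\xi\int_0^\infty q\,dt,\qquad q(\xi,t)=\frac{3}{16t^4}\big[(n-m)^2-n\big].\tag{7}$$

Fix $Y$ between $\frac12\sqrt R$ and $2\sqrt R$, and set
$$T(x)=\max\{Y,y(x)\}^{5/8},\qquad T_0=Y^{5/8},\qquad \mathcal E=RY^{-1/8}\asymp R^{15/16}.$$
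The energy of a planar region $G$ is $J[G]=\int_Gd\xi\int_0^{T(\xi)}q\,dt$.

We divide the bulk $\{y\ge Y_1\}$, where $Y_1\in[Y,Y+1]$, into *cells*. These are a central disk and annular sectors with sides $\asymp T$. By shifting the cuts slightly, from the center outwards, we choose $Y_1$ and the cells so that each mass $\rho(Q)$ is an integer. Let $T_Q$ and $\ell_Q$ be the values of $T$ and $\ell$ at a point of the cell $Q$, and let $L_Q=T_Q/\ell_Q\asymp y^{3/8}$. With $\Omega=\{y\ge-Y\}$,
$$\sum_Q\frac{L_Q}{\ell_Q}\le C\int_\Omega\frac{dx}{\ell^2T}\le CR\Big(\frac{\sqrt Y}{T_0}+\int_Y^\infty y^{-9/8}dy\Big)\le C\mathcal E.\tag{8}$$

Let $\Gamma$ consist of the circles $y=-Y$ and $y=Y_1$, together with the two segments between them on a fixed line through the center. Call $X$ *regular* if $|x-x'|\ge c\,\ell(x)$ for distinct $x,x'\in X$, and if every disk $B$ satisfies
$$|\nu(B)-\rho(B)|\lesssim1+\int_{(\partial B\cap\Omega)\cup(\Gamma\cap B)}\frac{ds}\ell.\tag{9}$$
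Ground states are regular, by (5) and by Lemma 3 applied to $B\cap\Omega$.

**Lemma 4.** *If $X$ is regular, then $J(X)=J[\mathbb R^2]+\tilde O(\mathcal E)$.*

*Proof.* We bound the integral of $t^{-4}[(n-m)^2+n]$ over the disks with $t>T(\xi)$ that meet $D_R$. Since $T$ is 1-Lipschitz, $t\ge T(x)/2$ at every point $x$ of such a disk. By (9) and the Cauchy–Schwarz inequality,
$$(n-m)^2\lesssim1+t\int_{\partial B\cap\Omega}\frac{ds}{\ell^2}+\min\{t,R\}\int_{\Gamma\cap B}\frac{ds}{\ell^2}.$$
Integrate first over $\xi$ and then over $t$. The middle term contributes $\lesssim\int_\Omega dx/(\ell^2T)$. The term $n$ contributes at most $C\sum_{x\in X}1/T(x)$, which has the same bound by separation. The last term contributes $\lesssim\int_\Gamma\ell^{-2}ds\le CRY^{-1/2}$. The constant term contributes $\lesssim\int_{D_R}T^{-3}dx+RT_0^{-2}$. By (8), all of these are $\lesssim\mathcal E$. ∎

### D. The energy of a cell

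For a periodic set $\Lambda$ of density $\lambda$, form $q$ with the uniform background $\lambda$. Let $\bar q(t)$ be its mean over $\xi$, and let $W(\Lambda)=\int_0^\infty\bar q\,dt$. The next lemma transfers universal optimality to this energy; see Refs. [13,18] for other formulations.

**Lemma 5.** *We have $W(\Lambda)\ge-C_M\lambda^{3/2}$, with equality for $\triangle_\lambda$.*

*Proof.* By scaling, take $\lambda=1$. Let $P(r)$ be the mean number of other points within distance $r$ of a point of $\Lambda$, minus $\pi r^2$. Periodicity gives $P(r)=O(r)$ at infinity, and $P(r)=-\pi r^2$ near zero.

Let $f(r)$ be either $e^{-r^2}$ or the overlap area of two unit disks at distance $r$. Put $S_f(t)=\int f(r/t)\,dP(r)$. For $1<s<2$, integration by parts and Fubini's theorem give
$$\int_0^\infty\frac{S_f(t)}{t^{1+s}}\,dt=Z_\Lambda(s)\int_0^\infty f(r)r^{s-1}dr,\qquad Z_\Lambda(s)=s\int_0^\infty\frac{P(r)}{r^{1+s}}\,dr.$$
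For $\triangle_1$, this $Z$ is the analytic continuation $\zeta_\triangle$. The Gaussian choice of $f$ and universal optimality give $Z_\Lambda(s)\ge\zeta_\triangle(s)$.

For the overlap area, $\bar q=\frac3{16}t^{-2}S_f$ and $\int_0^\infty f\,dr=\frac83$. Here $S_f$ is bounded at infinity, because $n-m=O(t)$. Dominated convergence gives $W(\Lambda)=\frac12\lim_{s\downarrow1}Z_\Lambda(s)$, and the lemma follows. ∎

**Lemma 6.** *(a) Every ground state satisfies $J[Q]\ge-C_M\int_Q\rho^{3/2}-\tilde O(L_Q/\ell_Q)$.*

*(b) Each cell contains a set $X_Q$ of exactly $\rho(Q)$ points, at distance at least $\ell_Q$ from $\partial Q$ and at least $c\ell_Q$ from each other, such that every disk $B$ of radius $t$ satisfies*
$$|\#(X_Q\cap B)-\rho(Q\cap B)|\le C\big(1+\min\{t,T_Q\}/\ell_Q\big).\tag{10}$$
*Every regular configuration equal to $X_Q$ in $Q$ has $J[Q]=-C_M\int_Q\rho^{3/2}+\tilde O(L_Q/\ell_Q)$.*

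*(c) Every regular configuration has $J[\{Y-4T_0<y<Y_1\}]=\tilde O(\mathcal E)$.*

*Proof.* Use $\ell_Q$ as the unit of length and write $L=L_Q$. The errors to be proved become $\tilde O(L)$. Within distance $CL$ of $Q$ we have $\rho=\lambda_0+O(1/L)$, with a constant $\lambda_0\asymp1$.

Call a point set with a bounded background *balanced* near $Q$ if its points are $c$-separated and $|n-m|\lesssim t$ for $1\le t\le CL$. Regular configurations are balanced, and so are lattices with their uniform background. For a balanced pair,
$$|q|\lesssim t^{-2}\quad(1\le t\le CL),\qquad\int_{\text{unit square}}d\xi\int_0^1|q|\,dt\le C.\tag{11}$$
The second bound follows from $|q|\le Ct^{-4}[n(n-1)+nt^2+t^4]$, since $n(n-1)=0$ for small $t$. By (11), we may replace the cutoff $T(\xi)$ by $L$ at a cost $\tilde O(L)$.

The same bounds hold in the strip of part (c), where $\ell\asymp Y^{1/4}$. In the original units they give an energy $\lesssim Y^{-3/4}$ per unit area. The strip has area $O(RT_0)$, which proves (c).

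Now take a square $S$ of side $\asymp L$ that contains $Q$ well inside. Let $G$ be $Q$ or $S\setminus Q$. We use two facts.

*Comparison.* Suppose two balanced pairs have the same points in $G$, except within distance $O(1)$ of $\partial G$. Suppose also that their backgrounds differ by $\tilde O(1/L)$ on $G$. Then their energies in $G$ differ by $\tilde O(L)$.

Indeed, centers within $t+O(1)$ of $\partial G$ fill an area $O(L(1+t))$, so by (11) they contribute $\tilde O(L)$. For the other centers the counts $n$ agree, and the masses $m$ differ by $\tilde O(t^2/L)$. The values of $q$ then differ by $\tilde O(1/(Lt))$ for $t\ge1$, and by $\tilde O((1+nt^{-2})/L)$ for $t\le1$. Integration over $\xi\in G$ and $t\le L$ gives $\tilde O(L)$.

*Lattice energy.* For $\triangle_\lambda$ with background $\lambda\asymp1$,
$$J[G]=-C_M\lambda^{3/2}|G|+\tilde O(L).\tag{12}$$
This holds because $\int_0^Lq\,dt$ is periodic in $\xi$, has mean $W(\triangle_\lambda)+O(1/L)$, and is integrable over a period uniformly in $L$.

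To prove (a), keep the ground state in $Q$ and put $\triangle_{\lambda_0}$ in $S\setminus Q$. Delete the points within distance one of $\partial Q\cup\partial S$, and repeat $S$ periodically. By Lemma 3, the resulting set $\Lambda$ has density $\lambda=\lambda_0+\tilde O(1/L)$.

With background $\lambda$, the set $\Lambda$ satisfies $|n-m|\lesssim t$ for $1\le t\le CL$. This follows from Lemma 3 applied to $B\cap Q$ and from counting lattice points elsewhere. A larger disk cuts $O(t/L)$ squares, each with error $\tilde O(L)$, and whole squares are neutral. So the bound holds for all $t\ge1$, and Lemma 5 gives
$$J[S]\ge-C_M\lambda^{3/2}|S|-\tilde O(L)$$
for $\Lambda$. Subtract $J[S\setminus Q]$, evaluated by comparison and (12). A second comparison, in $Q$, gives (a).

To prove (b), take $\lambda=\lambda_0+C/L$. For a large enough constant $C$, the lattice $\triangle_\lambda$ has at least $\rho(Q)$ points in $Q$ at distance at least one from $\partial Q$. Keep the $\rho(Q)$ points farthest from $\partial Q$. Only $O(L)$ points of $\triangle_\lambda\cap Q$ are discarded, so all of them lie within $O(1)$ of $\partial Q$. Counting lattice points gives (10). Comparison and (12) give the energy. ∎

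## IV. RESULTS

**Theorem 1.** *There is a real constant $k_b$ such that, as $N\to\infty$,*
$$E(N)=\frac\pi4N^2-\sqrt{\frac2\pi}\,C_M\,N^{3/2}+k_bN^{4/3}+O(N^{13/10}).$$

**Theorem 2.** *(a) For every $N\ge2$, every ground state in the unit disk satisfies*
$$\frac{E(N)}{4N^{4/3}}\le N_b\le6N^{2/3}.$$

*(b) For large $N$, consecutive border charges are between $\frac12N^{-2/3}$ and $CN^{-2/3}$ apart. The distance from the rim to the nearest interior charge is between $cN^{-2/3}$ and $CN^{-2/3}$.*

The lower bound in (a) is at least $N^{2/3}/32$, because $E(N)\ge N(N-1)/4$. It is asymptotic to $\frac\pi{16}N^{2/3}$, because $E(N)\sim\frac\pi4N^2$. Table I compares the theorems with earlier numerical work.

**Table I.** Numerical or heuristic results and the statements proved here.

| Quantity | Earlier work | This work |
|---|---|---|
| Coefficient of $N^{3/2}$ | $-1.5628$ fitted [5]; $-1.5643$ predicted [4] | $-\sqrt{2/\pi}\,C_M=-1.56426\ldots$ |
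| Term $k_bN^{4/3}$ | proposed; fits give $k_b\approx0.01$ [7] | $k_b$ exists; remainder $O(N^{13/10})$ |
| $N_b/N^{2/3}$ | about $2.84$, fitted [5] | between $\pi/16-o(1)$ and $6$ |

### A. Proof of Theorem 1

Put $e(N)=E(N)-\frac\pi4N^2$ and
$$\beta_N=N^{-4/3}\Big[e(N)+\sqrt{2/\pi}\,C_MN^{3/2}\Big].$$
A ground state $X$ has $J(X)=e(N)/R$, and $\int\rho^{3/2}=\sqrt{2/\pi}\,R^{5/4}$. Hence
$$R\beta_N=J(X)+C_M\int\rho^{3/2}.$$
We show that
$$\beta_{N'}\le\beta_N+\tilde O(N^{-1/24})\qquad\text{for }N/2\le N'\le2N.\tag{13}$$
Primes refer to the disk of radius $R'=N'^{2/3}$. We take $Y=\sqrt R$ in both disks.

*Step 1: the trial state need not have the right number of charges.* Any set $X_0\subset D_R$ with $k$ points satisfies
$$RJ(X_0)\ge e(k)+\tfrac\pi4(k-N)^2.$$
Adding a charge where the potential is least gives $E(k+1)\le E(k)+\frac\pi2k$, so $e$ is decreasing. For $k>N$, Lemma 2 gives $e(k)\ge e(N)-C\sqrt k\,(k-N)$. In both cases $RJ(X_0)\ge e(N)-CN$. Applied to $N'$, this says that every finite $X'\subset D_{R'}$ satisfies
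$$R'\beta_{N'}\le J(X')+C_M\int\rho'^{\,3/2}+C\sqrt R.\tag{14}$$

*Step 2: a lower bound for the ground state.* Let $Z=\{y\le Y-4T_0\}$ be the edge region. The area element is $d\sigma\,dy$, where $\sigma=R\theta$ and $\theta$ is the polar angle. Therefore $C_M\int_{0<y<Y}\rho^{3/2}=\gamma R$, with the same number $\gamma$ in both disks. Lemma 4, Lemma 6(a,c) and (8) give
$$R\beta_N\ge J[Z]+\gamma R-\tilde O(\mathcal E).\tag{15}$$

*Step 3: the trial state.* By averaging over rotations, there is a sector $\Sigma$ of rim length $\pi R'<2\pi R$ with
$$J[Z\cap\Sigma]\le\frac{R'}{2R}\,J[Z].\tag{16}$$
The line used to define $\Gamma'$ cuts the ring $|y|\le2Y$ of the new disk into two halves. Map $\Sigma\cap\{|y|\le2Y\}$ onto each half by a map $\Phi$ that keeps $y$ and translates $\sigma$. The metric is
$$(1-2y/R)\,d\sigma^2+(1-2y/R)^{-1}dy^2.$$
So $\Phi$ preserves area and carries $\rho$ to $\rho'$. It changes lengths by a factor between $(1+\epsilon)^{-1}$ and $1+\epsilon$, where $\epsilon=CY/R$.

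Copy the charges of $X\cap\Sigma$ with $y<Y_1'$ into both halves. Delete each copied charge $x$ that lies within $\ell(x)$ of the dividing line. Fill every cell of the new disk with the set $X_Q$ of Lemma 6(b). Call the result $X'$.

This configuration is regular. Separation holds by construction. To check (9), split a disk $B$ into its parts in the two half-rings $-Y\le y<Y_1'$ and in the cells.

- For each half-ring, apply Lemma 3 to the preimage of that part under $\Phi$. The boundary of the part lies in $(\partial B\cap\Omega')\cup(\Gamma'\cap B)$.
- The deleted charges in $B$ are separated, and each lies within $C\ell$ of $\partial B$ or of $\Gamma'\cap B$. Their number is therefore bounded by the right side of (9).
- A cell not met by $\partial B$ contributes zero. If $\partial B$ meets $Q$, it has length at least $\min\{t,T_Q\}$ in the $T_Q$-neighborhood of $Q$. These neighborhoods have bounded overlap, and only $O(1)$ of the cells met have $t\le\ell_Q$. Summing (10) gives the required bound.

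Now (14), Lemma 4, Lemma 6(b,c) and (8) give
$$R'\beta_{N'}\le J'[Z']+\gamma R'+\tilde O(\mathcal E).\tag{17}$$

*Step 4: comparing the edge energies.* For $G\subset Z$ we have $J[G]=\frac12\iint_{x\ne x'}K\,d(\nu-\rho)\,d(\nu-\rho)$, where
$$K(x,x')=\frac38\int_0^{T_0}|B(x,t)\cap B(x',t)\cap G|\,\frac{dt}{t^4}\le\frac1{|x-x'|}.$$
The kernel vanishes unless $|x-x'|\le2T_0$ and both points have $y<Y$.

A stretch of the layer $0\le y<Y$ of length $b\ge T_0$ has $(\nu+\rho)$-mass at most $Cb\sqrt Y$. Disks of radius $s$ carry mass at most $Cs^{3/2}$, as noted after Lemma 1. Hence, for pairs in such a stretch,
$$\iint_{0<|x-x'|\le3T_0}\frac{d(\nu+\rho)\,d(\nu+\rho)}{|x-x'|}\le Cb\sqrt{YT_0}.\tag{18}$$
The same holds for $X'$. Centers within $3T_0$ of the sides of $\Sigma$, and their images, thus contribute $O(T_0\sqrt{YT_0})$.

Let $G$ be the rest of $Z\cap\Sigma$. The disks centered in $\Phi G$ contain only copied charges, and none of the deleted ones. We have $\Phi^{-1}B(\Phi x,t)\subset B(x,(1+\epsilon)t)$, and $\Phi$ preserves area. Substituting $t\mapsto(1+\epsilon)t$ gives
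$$K'(\Phi x,\Phi x')\le(1+\epsilon)^3\big[K(x,x')+C\epsilon/T_0\big].$$
The same inequality holds with the two disks exchanged. The kernels therefore differ by at most $C\epsilon/|x-x'|$, and both vanish for $|x-x'|>3T_0$. By (18), the energies differ by $O(\epsilon R\sqrt{YT_0})=O(R^{29/32})$. Together with (16), this gives
$$J'[Z']\le\frac{R'}R\,J[Z]+O(R^{29/32}).$$
Combining this with (15) and (17) proves (13), since $\mathcal E/R=R^{-1/16}=N^{-1/24}$.

*Step 5: convergence.* Exchanging $N$ and $N'$ in (13) gives $|\beta_{N'}-\beta_N|\lesssim N^{-1/24}$ for $N\le N'\le2N$. Summation over dyadic scales shows that $\beta_N$ converges to a limit $k_b$, with $|\beta_N-k_b|\lesssim N^{-1/24}$. Since $\frac43-\frac1{24}<\frac{13}{10}$, the theorem follows. ∎

### B. Proof of Theorem 2

*Upper bound on $N_b$.* We may assume $N_b\ge7$. Let $\bar s=2\pi R/N_b$. In (4), keep the three border neighbors on each side of a border charge, and average over the border charges. The function $g_h$ is decreasing and convex, and chords are shorter than arcs. Jensen's inequality and (2) give
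$$2\sum_{k=1}^3g_h(k\bar s)\le\sqrt h.$$
For $h=3\bar s$, the sum equals $\bar s^{-1}\big(\frac{11}6-10^{-1/2}-13^{-1/2}-18^{-1/2}\big)>\bar s^{-1}$. Hence $\bar s^3>4/3$, and $N_b<6R$.

*Lower bound on $N_b$.* Let $x_i$ be a border charge and $n_i=x_i/|x_i|$. Put $c_j=n_i\cdot(x_i-x_j)/r_{ij}\in[0,1]$. The outward force on $x_i$ is $F_i=\sum_{j\ne i}c_j/r_{ij}^2$.

Take $h=\frac12$, so that $h\le r_{ij}$ by (5). The function $\kappa\mapsto r^{-1}-(r^2+2hr\kappa+h^2)^{-1/2}$ is concave and nonnegative on $[0,1]$. For $r\ge h$, its value at $\kappa=1$ is $h/(r(r+h))\ge h/(2r^2)$. By (3) and (2),
$$\tfrac h2F_i\le\mu_i-U_i(x_i+hn_i)\le\sqrt{2h}=1.$$
So $F_i\le4$. Interior charges feel no force, so the virial identity reads $E(N)/R=R\sum_{\rm border}F_i$. Hence $E(N)\le4R^2N_b$, which completes (a).

*No large holes near the rim.* Let $x\in D_R$ have $d(x)=2r$, and suppose that $B(x,r)$ contains no charge. The mean of $u$ over the sphere of radius $r/2$ about $x$ then exceeds $u(x)$ by
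$$\int_{B(x,r/2)}\Big(\frac1{|x-x'|}-\frac2r\Big)d\rho(x')\ge c\sqrt r.$$
This contradicts Lemma 2 once $r$ is at least some constant $r_0$.

Taking $r=r_0$, every rim point is within $3r_0$ of an interior charge. Taking $r=4r_0$, every charge $x_i$ with $d(x_i)\le3r_0$ has a neighbor $x_j$ with
$$n_i\cdot(x_i-x_j)\ge r_0,\qquad r_{ij}\le12r_0.\tag{19}$$

*The gap.* Suppose such a charge $x_i$ is interior. For all $j$ we have $n_i\cdot(x_i-x_j)\ge-d(x_i)$, and $\sum_jr_{ij}^{-3}\le C$ by (5). With (19), the force along $n_i$ is at least $c-Cd(x_i)$. This force vanishes, so $d(x_i)\ge c/C$.

*The border spacing.* Fix a rim point $x_0$ and a large constant $b$. Let $o$ be the point at distance $b$ from $x_0$ along the outward normal, and let $x_i$ be a charge nearest to $o$. Then $|x_i-o|\le b+3r_0$. This implies $d(x_i)\le3r_0$ and $|x_i-x_0|\le C\sqrt b$.

Let $\omega$ be the unit vector from $x_i$ to $o$. For large $R$ we have $|\omega-n_i|\le Cb^{-1/2}$. So the neighbor in (19) contributes at least $c$ to the force along $\omega$, with $c$ independent of large $b$. No charge is nearer to $o$ than $x_i$, so
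$$\omega\cdot(x_i-x_j)\ge-\min\{r_{ij}^2/(2b),\,r_{ij}\}\quad\text{for all }j.$$
At most $Cs^{3/2}$ charges lie within distance $s$ of $x_i$. The negative contributions to the force therefore total at most
$$\sum_j\min\{(b\,r_{ij})^{-1},r_{ij}^{-2}\}\le Cb^{-1/2}.$$
For large $b$ the force is nonzero, so $x_i$ lies on the rim. Thus every rim point is within a constant distance of a border charge. Together with (5), and after dividing lengths by $R$, this proves (b). ∎

## V. DISCUSSION

Theorem 2 justifies the scaling on which the fixed-border searches of Refs. [5–7] rest. It also explains a feature of their algorithm, which first confines the interior charges to radius $1-1/(2\sqrt N)$. For large $N$ this constraint excludes every ground state, so it has to be relaxed. Relaxing it to $1-cN^{-2/3}$ excludes none.

Theorem 1 shows that the local density value of the $N^{3/2}$ coefficient is exact. Any fit of large-$N$ minima should fix this coefficient and allow an $N^{4/3}$ term. The proof needs no description of the edge structure, because it copies whatever structure a ground state has. Universal optimality enters only through Lemma 5, and Theorem 2 does not depend on it.

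The results have limits. We do not lower or certify the four numerical energies of Ref. [6], and the constant in our remainder is not explicit. We do not determine the value or sign of $k_b$, or exclude $k_b=0$. Whether $N_b/N^{2/3}$ converges also remains open.

## VI. CONCLUSION

We have proved a three-term expansion of the ground-state energy in a disk, including the existence of the edge coefficient proposed in Ref. [7]. We have also proved that every ground state has a border ring of order $N^{2/3}$ charges, with spacing and gap of order $N^{-2/3}$. Computing $k_b$ is the natural next problem.

## DATA AVAILABILITY

No simulations were performed and no data were generated. Fitted values are quoted from the cited papers.
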